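\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ra}{\rightarrow}
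\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Enriques orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14L30, 20H15}

\begin{abstract}
We determine the indices, the fundamental groups and the orders of the canonical
class for those singular analogues of Enriques manifolds that are quotients of
abelian varieties. The indices are precisely $2,3,4,5,6,8,10,12$. The examples
come from a general construction that turns a finite group action on a torus
quotient into a free action on a simply connected torus quotient with the same
second cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An \emph{Enriques manifold} is the quotient of a hyperk\"ahler manifold $X$ by a
nontrivial finite group acting freely. The notion is due to Oguiso and Schr\"oer
\cite{OS} and, in a closely related form, to Boissi\`ere, Nieper-Wi\ss kirchen and
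Sarti \cite{BNS}. The group acts faithfully on the line spanned by the symplectic
form. Its order $d$, called the \emph{index}, is also the order of the canonical
class of the quotient. It divides $n+1$, where $\dim(X)=2n$, and satisfies
$\varphi(d)<b_2(X)$. Oguiso and Schr\"oer asked which $d$ occur. Both papers
construct examples with $d=2,3,4$, and \cite{OS} ends with the observation that
its construction appears to break down for $d=6$.

Recent work has produced obstructions. Billi, Giovenzana, Giovenzana and Grossi
\cite{BGGG} showed that O'Grady's tenfolds have no free quotients. Macr\`i and
Mongardi \cite{MM} proved that automorphisms of odd prime order on manifolds of
$\mathrm{K3}^{[n]}$-type have fixed points, and raised the problem of extending
the classification to other families, including singular ones.

The singular counterparts of hyperk\"ahler manifolds are the \emph{primitive
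symplectic varieties}. Their quotients by nonsymplectic groups acting freely in
codimension one were studied by Denisi, R\'ios Ortiz, Tsakanikas and Xie
\cite{DRTX} and by Boissi\`ere, Camere and Sarti \cite{BCS}. In dimension $\geq 4$,
however, freeness in codimension one is automatic, whereas the whole difficulty in
the question of Oguiso and Schr\"oer lies in avoiding fixed points altogether. We
therefore keep this condition, and call a projective variety $Y$ with quotient
singularities an \emph{Enriques orbifold} if its topological universal covering is
primitive symplectic and the character $\rho:\pi_1(Y)\ra\CC^\times$ given by the
symplectic form is nontrivial. The order of $\rho$ is the \emph{index}. We say
that $Y$ is \emph{flat} if its singular Bogomolov decomposition \cite{HP} consists
of an abelian variety. In this case we answer the question completely:

\begin{maintheorem}
A flat Enriques orbifold of index $d$ exists if and only if
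$$
d\in\{2,3,4,5,6,8,10,12\}.
$$
For each such $d$ there is one with terminal singularities and with $\pi_1(Y)$
cyclic of order $d$.
\end{maintheorem}

The universal coverings of these examples have $b_2=6$, so the inequality
$\varphi(d)<b_2$ turns out to be the only obstruction. We know of no earlier free
actions of index $5,6,8,10$ or $12$ on primitive symplectic varieties, smooth or
not.

For orbifolds, the order of the canonical class and the order of the fundamental
group need not agree with the index. We determine both invariants:

\begin{maintheorem}
The canonical class of a flat Enriques orbifold is trivial or has order
$e\in\{2,3,4,5,6,12\}$. For each such $e$ there is an example $Y$, of some
dimension $2n$, with the same numerical properties as an Enriques manifold: The
group $\pi_1(Y)$ is cyclic, $\pi_1(Y)$, $\rho$ and $\omega_Y$ all have order $e$,
and $e\mid n+1$.
\end{maintheorem}

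\begin{maintheorem}
Let $G$ be an arbitrary finite group with a nontrivial character $\rho$ of order
$d$. Then $(G,\rho)$ is the fundamental group and character of a flat Enriques
orbifold if and only if $\varphi(d)\leq 4$.
\end{maintheorem}

All existence statements come from one construction, Theorem \ref{free}. Given a
finite group $P$ of automorphisms of an abelian variety $B$ and a normal subgroup
$P_0$, it produces a simply connected torus quotient with the same $H^2$ as $B/P_0$
on which $P/P_0$ acts freely. Translations have been used to remove fixed points
since Auslander and Kuranishi \cite{AK}, and we borrow their group extension. The
usual price is a highly reducible holonomy representation, and thus many
$2$-forms. The main point of this paper is that one can avoid paying it, by
tensoring $B$ with lattices that are irreducible over $\CC$ but behave, modulo an
integer and for each single group element, as if they had trivial direct summands.

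The paper has five sections. In the first we collect some facts on torus
quotients. The second introduces Enriques orbifolds and establishes the
restrictions on their invariants. The lattices are constructed in Section 3, and
the free actions in Section 4. In Section 5 we apply this to abelian surfaces with
complex multiplication and deduce the three theorems.

\begin{mainremark}
The original question for smooth Enriques manifolds is not settled here.
Singularities cannot be avoided in the flat case: Schwald \cite{Schwald}, using
results of Hiss and Szczepa\'nski \cite{HS} and Lutowski \cite{Lutowski}, showed
that a smooth torus quotient is never primitive symplectic. Our examples have very
large dimension, and we make no claim about their holomorphic forms of degree
$\geq 3$.
\end{mainremark}

\section{Primitive symplectic varieties and torus quotients}

We work over the complex numbers. A \emph{primitive symplectic variety} is a normal
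projective variety $X$ with rational singularities such that $H^1(X,\O_X)=0$ and
$H^0(X_{\mathrm{reg}},\Omega^2)$ is spanned by a symplectic form $\sigma$. For the
general theory see Beauville \cite{Beauville} and Bakker and Lehn \cite{BL}.

Let $T$ be an abelian variety. An automorphism of $T$ is called \emph{linear} if
it fixes the origin. Group actions are not assumed to be faithful. If a finite
group $K$ acts on $T$, then
$$
H^i(T/K,\QQ)=\bigl(\Lambda^iH^1(T,\QQ)\bigr)^K
$$
as Hodge structures. Suppose that $H^{1,0}(T)^K=0$ and that $H^{2,0}(T)^K$ is
spanned by a symplectic form. Then $T\ra T/K$ is \'etale in codimension one, and
$T/K$ is primitive symplectic. If it is even \'etale in codimension three, the
singularities are terminal by the Reid--Tai criterion (\cite{Reid}, Section 4).

A \emph{lattice} is a free $\ZZ$-module $L$ of finite rank. If a finite group
$\Delta$ acts on it, we call $L$ \emph{absolutely irreducible} if $L_\CC$ is an
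irreducible and nontrivial representation. In this case $(\Lambda^2L_\QQ)^\Delta=0$,
and $(\Sym^2L_\QQ)^\Delta$ is spanned by a positive definite tensor $q$.

\begin{lemma}
\label{tensor}
Let $L$ be an absolutely irreducible $\Delta$-lattice, $B$ an abelian variety, and
$T=\Hom(L,B)$. Then $H^1(T,\QQ)^\Delta=0$, and $\alpha\mapsto q\otimes\alpha$ is an
isomorphism of Hodge structures $H^2(B,\QQ)\ra H^2(T,\QQ)^\Delta$. It sends
symplectic forms to symplectic forms.
\end{lemma}

\begin{proof}
Write $H=H^1(B,\QQ)$. Then $H^1(T,\QQ)=L\otimes H$, and
$$
\Lambda^2(L\otimes H)=(\Sym^2L_\QQ\otimes\Lambda^2H)\oplus(\Lambda^2L_\QQ\otimes\Sym^2H).
$$
Now take invariants. The last assertion holds because $q$ is nondegenerate.
\end{proof}

\begin{lemma}
\label{simply connected}
Let $K$ be a finite group acting on an abelian variety $T$. Suppose that $K$ is
generated by elements acting linearly or by translations, and that some element
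$\delta\in K$ acts linearly without eigenvalue $1$. Then $T/K$ is simply connected.
\end{lemma}

\begin{proof}
Let $\Pi$ be the group of all lifts of elements of $K$ to the universal covering
of $T$, and $\Pi_0\subset\Pi$ the subgroup generated by the elements that have a
fixed point. Armstrong's theorem \cite{Armstrong} states that
$\pi_1(T/K)=\Pi/\Pi_0$. The group $\Pi$ is generated by linear maps, which lie in
$\Pi_0$, and by translations $t$. Since $1-\delta$ is invertible, $t\delta$ has a
fixed point. Hence $t\in\Pi_0$ as well.
\end{proof}

\section{Notion of Enriques orbifolds}

Fundamental groups and universal coverings always refer to the underlying
topological space, and not to the smooth locus.

\begin{definition}
An \emph{Enriques orbifold} is a normal projective variety $Y$ with quotient
singularities whose universal covering $X$ is a primitive symplectic variety, such
that the character $\rho:\pi_1(Y)\ra\CC^\times$ defined by $g^*\sigma=\rho(g)\sigma$
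is nontrivial. The order $d\geq2$ of $\rho$ is called the \emph{index}. We say that
$Y$ is \emph{flat} if there is a finite surjection from an abelian variety onto $Y$
that is \'etale in codimension one.
\end{definition}

Enriques manifolds are Enriques orbifolds with the same index (\cite{OS},
Lemma 2.3), and Enriques orbifolds are primitive Enriques varieties in the sense
of \cite{DRTX}. Write $\dim(Y)=2n$. The sheaf $\omega_X$ is trivialized by
$\sigma^n$, on which the fundamental group acts via $\rho^n$. Thus $\omega_Y$ is
invertible, of order
\begin{equation}
\label{order}
e=d/\gcd(d,n).
\end{equation}

For the rest of this section, suppose that $Y$ is flat. Take a component of the
fiber product of the given abelian variety with $X$, and pass to the Galois closure
over $Y$. By purity of the branch locus, the result is again an abelian variety
$T$. So we may write $Y=T/Q$ and $X=T/K$ for a finite group $Q$ and a normal
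subgroup $K$. The following description of the $K$-module $V=H^{1,0}(T)$ is
standard, compare \cite{Schwald}.

\begin{lemma}
\label{types}
We have $b_2(X)\in\{3,4,6\}$. If $b_2(X)=6$, then $V=U\oplus U$ for an irreducible
representation $U$ of real type and dimension $n$.
\end{lemma}

\begin{proof}
The space $(\Lambda^2V)^K$ is one-dimensional and contains a nondegenerate form.
Hence irreducible constituents of real type have even multiplicity $a$, and
contribute $\binom a2$ to its dimension. A constituent of quaternionic type with
multiplicity $a$ contributes $\binom{a+1}2$. A constituent that is not self-dual
has the same multiplicity $a$ as its dual, and the pair contributes $a^2$. It
follows that $V$ is irreducible of quaternionic type, or $V=U\oplus U^\vee$ with
$U\not\simeq U^\vee$ irreducible, or $V=U\oplus U$ with $U$ irreducible of real
type. Accordingly, $h^{1,1}(X)=\dim\End_K(V)$ equals $1$, $2$ or $4$.
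\end{proof}

\begin{proposition}
\label{bound}
We have $\varphi(d)<b_2(X)$. In particular $\varphi(d)\leq4$, that is,
$d\in\{2,3,4,5,6,8,10,12\}$.
\end{proposition}

\begin{proof}
This is the analogue of \cite{OS}, Proposition 2.9. Choose $g\in\pi_1(Y)$ with
$\rho(g)$ of order $d$. The characteristic polynomial of $g$ on $H^2(X,\QQ)$ is
divisible by the $d$-th cyclotomic polynomial. It also has the root $1$, because
$g$ fixes an ample class.
\end{proof}

Two of these indices impose a condition on the dimension:

\begin{proposition}
\label{parity}
If $d=8$ or $d=10$, then $n$ is even. Consequently the order of $\omega_Y$ always
lies in $\{1,2,3,4,5,6,12\}$.
\end{proposition}

\begin{proof}
Suppose $d\in\{8,10\}$ and $n$ is odd. By Proposition \ref{bound} we have
$b_2(X)=6$, so $H=H^1(T,\QQ)$ satisfies $H_\CC\simeq U^{\oplus4}$. The image of
$\QQ[K]$ in $\End(H)$ and its commutant are therefore central simple $\QQ$-algebras
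of degrees $n$ and $4$, with opposite Brauer classes. The degrees being coprime,
both algebras split. Hence $H=U_0\otimes M$, where $U_0$ is a rational form of $U$
and $M$ is four-dimensional with trivial $K$-action. The Hodge structure on $H$
commutes with $K$, so it comes from a Hodge structure of weight one on $M$. The
symplectic form spans $q\otimes\Lambda^2M^{1,0}$, where $q\in\Sym^2U_0$ is the
invariant positive definite tensor.

Let $g\in Q$. Since $g$ normalizes $K$, it acts on $H$ as $a\otimes b$ with $a$ and
$b$ defined over $\QQ$, by the Skolem--Noether Theorem. The map $a$ multiplies $q$
by some rational number $c>0$, and $\det(a)^2=c^n$. As $n$ is odd, $c$ is a square,
and after rescaling $a$ and $b$ we may assume $c=1$. Then $b$ is an automorphism of
finite order of the Hodge structure $M$, and $\rho(g)=\det(b\,|\,M^{1,0})$.

If the irreducible factors of the characteristic polynomial of $b$ have degree
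$\leq2$, all eigenvalues are $12$-th roots of unity. Otherwise they are the
primitive $k$-th roots of unity for some $k\in\{5,8,10,12\}$, and a product of two
of them has order dividing $5,4,5,12$, respectively. In all cases the order of
$\rho(g)$ divides $5$ or $12$, which contradicts $d\in\{8,10\}$. The second
assertion now follows from (\ref{order}).
\end{proof}

\section{Lattices with persistent residues}

Throughout this section we fix an integer $m\geq2$.

\begin{definition}
Let $\Gamma$ be a finite group and $M$ a $\Gamma$-module. A \emph{residue map of
rank $r$} is a $\Gamma$-invariant homomorphism $\epsilon:M\ra(\ZZ/m\ZZ)^r$. We call
it \emph{persistent} if for each $\gamma\in\Gamma$ its restriction to the fixed
submodule $M^\gamma$ is surjective.
\end{definition}

The relevance for free actions is as follows. A residue map on a lattice $L$ yields
$\Gamma$-fixed torsion points $\tau$ on $\Hom(L,B)$. If $\tau$ does not vanish on
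$L^\gamma$, then $\gamma$ followed by translation with $\tau$ has no fixed point.
Our aim is to find an absolutely irreducible lattice with a persistent residue map
of rank two, whose tensor powers will then provide enough such points.

We start with the symmetric group $S_m$ and its absolutely irreducible
representation $U=\QQ^m/\QQ(1,\ldots,1)$. Let $e_1,\ldots,e_m\in U$ be the images
of the standard basis.

\begin{lemma}
\label{blocks}
Let $I$ be a nonempty finite set of even cardinality. There is a lattice
$L_I\subset U^{\otimes I}$ of full rank, stable under $S_m^I$ and under the
permutations of $I$, and a surjection $\epsilon_I:L_I\ra\ZZ/m\ZZ$ invariant under
both groups, with the following property: Suppose $\beta=(\beta_i)\in S_m^I$, and
$I$ is partitioned into blocks of size $k$ on each of which the $\beta_i$ are
conjugate. Then $\beta$ fixes some $v\in L_I$ with $\epsilon_I(v)=(1-k)^{|I|/k}$.
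\end{lemma}

\begin{proof}
For a nonempty subset $J\subset I$ and $\gamma\in S_m^J$ put
$$
v_{J,\gamma}=\frac1m\sum_{a=1}^m\ \bigotimes_{i\in J}e_{\gamma_i(a)}\in U^{\otimes J}.
$$
Let $L_I$ be spanned by all tensor products of such vectors, taken over the blocks
$J$ of arbitrary partitions of $I$. Both groups permute these generators and
preserve the block sizes.

Define $\phi:U\ra\QQ$ by $\phi(e_1)=1-m$ and $\phi(e_a)=1$ for $a\neq1$. Let $c_a$
be the number of $i\in J$ with $\gamma_i(a)=1$, so that $\sum_ac_a=|J|$. Then
$$
\phi^{\otimes J}(v_{J,\gamma})=\frac1m\sum_{a=1}^m(1-m)^{c_a}
$$
is an integer congruent to $1-|J|$ modulo $m$, because $(1-m)^c\equiv1-cm$ modulo
$m^2$. Thus $\phi^{\otimes I}$ takes integral values on $L_I$. Its reduction
$\epsilon_I$ modulo $m$ sends a generator to $\prod_J(1-|J|)$, and is therefore
invariant. A partition into pairs gives the value $\pm1$. So $\epsilon_I$ is
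surjective, and $L_I\neq0$ has full rank by irreducibility.

Finally, if $\beta_i=\gamma_i\beta_J\gamma_i^{-1}$ for some $\beta_J\in S_m$ and
all $i\in J$, then $\beta$ permutes the terms in $v_{J,\gamma}$. The tensor product
of these vectors is the desired $v$.
\end{proof}

This residue map is not persistent, since it only sees elements with repeated
components. The next lemma forces such repetitions by the pigeonhole principle.

Let $\Delta$ be a finite group. Choose a prime $\ell>|\Delta|$ with $\ell\equiv-1$
modulo $4m$, and consider the set of arrows of the Paley tournament,
$$
\mathcal A=\{(i,j)\in\FF_\ell^2\mid\text{$j-i$ is a nonzero square}\}.
$$
Since $-1$ is not a square, any two different vertices are joined by exactly one
arrow. The group $H$ of all maps $z\mapsto az+b$ with $a$ a nonzero square acts
simply transitively on $\mathcal A$, and
$$
|H|=|\mathcal A|=\ell(\ell-1)/2\equiv1\pmod m.
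$$
Set $\Delta'=\Delta^{\FF_\ell}\rtimes H$. For a module $M$ over
$\Delta\times\Delta$, we obtain a $\Delta'$-module $M'=\bigoplus_{(i,j)\in\mathcal A}M$,
where $H$ permutes the summands and $(\delta_i)\in\Delta^{\FF_\ell}$ acts on the
summand $(i,j)$ via $(\delta_i,\delta_j)$.

\begin{lemma}
\label{tournament}
Let $\epsilon$ be a residue map on $M$ that is surjective on $M^{(\delta,\delta)}$
for each $\delta\in\Delta$. Then the sum $\epsilon'$ of the residues of all
components is a persistent residue map on $M'$.
\end{lemma}

\begin{proof}
Let $w\in\Delta'$. The element $w^{|H|}=(\delta_i)$ lies in $\Delta^{\FF_\ell}$.
Since $\ell>|\Delta|$, there is an arrow $(i,j)$ with $\delta_i=\delta_j$. The
corresponding summand contains a vector $x$ fixed by $w^{|H|}$ with any prescribed
residue. Then $x+wx+\ldots+w^{|H|-1}x$ is fixed by $w$ and has residue
$|H|\,\epsilon(x)=\epsilon(x)$.
\end{proof}

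\begin{proposition}
\label{rank one}
There is a finite group $\Gamma_1$ and an absolutely irreducible $\Gamma_1$-lattice
$L_1$ with $\rank(L_1)\equiv1$ modulo $m$ that carries a persistent residue map
$\epsilon_1$ of rank one.
\end{proposition}

\begin{proof}
Take $\Delta=S_m$ and $M=L_{\{1,2\}}$. By Lemma \ref{blocks}, each $(\delta,\delta)$
fixes a vector with residue $-1$. So Lemma \ref{tournament} applies, and we put
$\Gamma_1=\Delta'$ and $L_1=M'$. The rank is $|\mathcal A|(m-1)^2$. The summands of
$M'_\CC$ are irreducible under $\Delta^{\FF_\ell}$. They are pairwise
nonisomorphic, because precisely the factors $i$ and $j$ act nontrivially on the
summand $(i,j)$. As $H$ permutes them transitively, $M'_\CC$ is irreducible.
\end{proof}

To reach rank two, we first solve the corresponding problem inside a permutation
module.

\begin{lemma}
\label{code}
There is a finite group $\Gamma_2$, a transitive $\Gamma_2$-set $\Omega$ with
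$|\Omega|\equiv1$ modulo $m$, and a $\Gamma_2$-submodule
$C'\subset(\ZZ/m\ZZ)^\Omega$ that carries a persistent residue map $\epsilon'$ of
rank two.
\end{lemma}

\begin{proof}
Set $N=m+m\cdot m!$, and let $\Sigma$ be the set of $m$-element subsets of
$\{1,\ldots,N\}$. We have $N(N-1)\cdots(N-m+1)\equiv m!$ modulo $m\cdot m!$, whence
$|\Sigma|\equiv1$ modulo $m$. Regard $(\ZZ/m\ZZ)^{\Sigma\times\Sigma}$ as the ring
of matrices acting on functions $F:\Sigma\ra\ZZ/m\ZZ$. Let $C$ be the span of the
permutation matrices coming from $S_N$ and of the matrix $\mathbf J$ whose entries
all equal $1$. The group $S_N\times S_N$ acts transitively on $\Sigma\times\Sigma$.
It permutes the permutation matrices and fixes $\mathbf J$, so $C$ is a submodule.

Choose a partition $\mathcal P$ of $\{1,\ldots,N\}$ into $m$-element subsets, and
define
$$
\psi(F)=\sum_{S\in\mathcal P}F(S)\ -\sum_{S\in\Sigma,\ S\subset\{1,\ldots,m+1\}}F(S).
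$$
This vanishes on constant functions, because $N/m-(m+1)\equiv0$ modulo $m$. Let
$f_a$ be the indicator function of $\{S\in\Sigma\mid a\in S\}$. For $F=f_a$ the
first sum is $1$ and the second is $0$ or $m$, so $\psi(f_a)=1$. For $c\in C$, let
$\epsilon(c)\in(\ZZ/m\ZZ)^2$ be the pair formed by $\psi(cf_1)$ and the sum of the
entries in a fixed row of $c$. This homomorphism sends each of the permutation
matrices to $(1,1)$, and $\mathbf J$ to $(0,1)$. Hence it is a residue map. The
elements $(\delta,\delta)$ fix both $\mathbf J$ and the identity matrix. Now apply
Lemma \ref{tournament} with $\Delta=S_N$ and $M=C$, and take $\Gamma_2=\Delta'$ and
$\Omega=\mathcal A\times\Sigma\times\Sigma$.
\end{proof}

\begin{proposition}
\label{rank two}
There is a finite group $\Gamma$ and an absolutely irreducible $\Gamma$-lattice $L$
with $\rank(L)\equiv1$ modulo $m$ that carries a persistent residue map $\epsilon$
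of rank two.
\end{proposition}

\begin{proof}
With the notation of Proposition \ref{rank one} and Lemma \ref{code}, the wreath
product $\Gamma=\Gamma_1^\Omega\rtimes\Gamma_2$ acts on $L_1^\Omega$. This lattice
is absolutely irreducible, by the same argument as in Proposition \ref{rank one},
and its rank is congruent to $1$. Consider the $\Gamma$-stable sublattice of finite
index
$$
L=\{(x_\omega)\in L_1^\Omega\mid(\epsilon_1(x_\omega))_{\omega\in\Omega}\in C'\},
$$
with the residue map $\epsilon(x)=\epsilon'((\epsilon_1(x_\omega))_\omega)$.

Let $\gamma\in\Gamma$, with image $w\in\Gamma_2$. Choose $c=(c_\omega)\in C'$ fixed
by $w$ and with prescribed residue. It is constant on the $w$-orbits in $\Omega$.
Consider one orbit, say of length $k$, and pick a point $\omega$ in it. Then
$\gamma^k$ acts on the summand indexed by $\omega$ via some element of $\Gamma_1$.
It therefore fixes a vector $x_\omega$ in this summand with
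$\epsilon_1(x_\omega)=c_\omega$. Adding up the vectors
$x_\omega+\gamma x_\omega+\ldots+\gamma^{k-1}x_\omega$ over all orbits, we get a
$\gamma$-fixed element of $L_1^\Omega$ that reduces to $c$. It lies in $L$ and has
the prescribed residue.
\end{proof}

\section{Construction of free actions}

Let $G$ be a finite group. For an abelian group $N$, we let $G$ act on the group of
functions $\Map(G,N)$ by translating the argument. The following is a finite
version of the extension used by Auslander and Kuranishi \cite{AK}.

\begin{lemma}
\label{extension}
For each $m\geq2$ there is an integer $s\geq1$ and a subgroup
$$
\widetilde G\subset\Map(G,(\ZZ/m\ZZ)^s)\rtimes G
$$
surjecting onto $G$, such that $\tilde g^m\neq1$ for all $\tilde g\in\widetilde G$
whose image in $G$ has prime order.
\end{lemma}

\begin{proof}
Write $G=F/R$ with $F\neq1$ free of finite rank, and put $\widetilde G=F/[R,R]R^m$.
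The kernel of $\widetilde G\ra G$ is isomorphic to $(\ZZ/m\ZZ)^s$, where $s$ is the
rank of the free group $R$. By the theorem of Krasner and Kaloujnine \cite{KK}, any
extension of $G$ with kernel $N$ embeds into $\Map(G,N)\rtimes G$, compatibly with
the projections to $G$.

Suppose the image $g\in G$ of $\tilde g$ has prime order $p$, and let $F'\subset F$
be the preimage of $\langle g\rangle$. Since $F'$ is free, the map
$F'\ra\langle g\rangle=\ZZ/p\ZZ$ lifts to $\ZZ/pm\ZZ$. The lift sends $R$ into
$p\ZZ/pm\ZZ$, so it vanishes on $[R,R]R^m$. Its value on $\tilde g$ is prime to
$p$, and thus is not annihilated by $m$.
\end{proof}

We come to the main construction.

\begin{theorem}
\label{free}
Let $P$ be a finite group acting linearly on an abelian variety $B\neq0$. Let
$P_0\subset P$ be a normal subgroup, and $G=P/P_0$. Then there is a finite group
$Q$ acting on an abelian variety $T$ and a surjection $Q\ra G$, say with kernel $K$,
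such that $X=T/K$ has the following properties:
\begin{enumerate}
\item The induced $G$-action on $X$ is free.
\item The space $X$ is simply connected.
\item There is a $G$-equivariant isomorphism of Hodge structures
$H^2(B,\QQ)^{P_0}\ra H^2(X,\QQ)$ sending symplectic forms to symplectic forms.
\item We have $\dim(X)=r\dim(B)$ with $r\equiv1$ modulo $|P|$.
\item The projection $T\ra X$ is \'etale in codimension three.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=6|P|$. Choose $s$ and $\widetilde G$ as in Lemma \ref{extension}, and
$(\Gamma,L,\epsilon)$ as in Proposition \ref{rank two}. Let $I$ be the disjoint
union of $2s$ copies of $P$, viewed as a free $P$-set, and take $(L_I,\epsilon_I)$
as in Lemma \ref{blocks}. Define
$$
\Lambda=L^{\otimes I}\otimes L_I,\qquad
\Delta=\Gamma^I\times S_m^I,\qquad
D=\bigl((\ZZ/m\ZZ)^2\bigr)^{\otimes I}.
$$
Then $\Lambda$ is an absolutely irreducible $\Delta$-lattice. The group $P$ acts on
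all three by permuting the factors, and
$\epsilon_\Lambda=\epsilon^{\otimes I}\otimes\epsilon_I$ is a surjection
$\Lambda\ra D$ that is $\Delta$-invariant and $P$-equivariant. Set
$$
T=\Hom(\Lambda,B).
$$
The group $\Delta\rtimes P$ acts linearly on $T$, where $P$ acts both on $\Lambda$
and on $B$. Via $\epsilon_\Lambda$ we regard $E=\Hom(D,B)$ as a finite subgroup of
$T$. It is stable under $P$ and pointwise fixed by $\Delta$.

The standard basis of $D$ is indexed by the maps $I\ra\{1,2\}$. The maps that take
the value $2$ exactly once form $2s$ free $P$-orbits. So $E$ contains $s$ copies of
$\Map(P,B[m])$, with the action $(xf)(y)=xf(x^{-1}y)$. Replacing $f$ by the function
$y\mapsto y^{-1}f(y)$ turns this into the action by translating the argument.
Choosing a point of order $m$ on $B$, we obtain a $P$-equivariant embedding
$$
\Map(G,(\ZZ/m\ZZ)^s)\subset\Map(P,(\ZZ/m\ZZ)^s)\subset E.
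$$
Writing $\bar x\in G$ for the class of $x\in P$, we now define
$$
Q=\{(\tau,\delta,x)\in E\rtimes(\Delta\rtimes P)\mid(\tau,\bar x)\in\widetilde G\}.
$$
This group acts on $T$, with $\tau$ acting by translation, and it comes with
surjections $Q\ra\widetilde G\ra G$.

Let us verify (i). Suppose that some $h\in Q\smallsetminus K$ has a fixed point on
$T$. Replacing $h$ by a power, we may assume that its image in $G$ has prime order
$p$ and that the order of $h$ is a power of $p$. Write $h=(\tau,\delta,x)$, and let
$k>1$ be the order of $x$. It is a power of $p$ and divides $m$. We have
$h^k=(\tau',\delta',1)$, and $\tau'\neq0$ by Lemma \ref{extension}. Since $\tau'$
commutes with $\delta'$, its order is a power of $p$ as well. The integer
$u=(1-k)^{|I|/k}$ is prime to $p$, so $u\tau'\neq0$. Choose a basis vector
$b=\bigotimes_{i\in I}b_i$ of $D$ with $u\tau'(b)\neq0$.

Write $\delta'=(\gamma,\beta)\in\Gamma^I\times S_m^I$. By persistence, there are
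vectors $l_i\in L$ fixed by $\gamma_i$ with $\epsilon(l_i)=b_i$. Moreover,
$\delta'=(\delta,x)^k$ commutes with $(\delta,x)$ in $\Delta\rtimes P$. Hence the
$\beta_i$ are conjugate along each $x$-orbit in $I$, and these orbits have length
$k$. According to Lemma \ref{blocks}, $\beta$ fixes some $v\in L_I$ with
$\epsilon_I(v)=u$. Thus
$$
\lambda=\Bigl(\bigotimes_{i\in I}l_i\Bigr)\otimes v\in\Lambda
$$
is fixed by $\delta'$ and has $\epsilon_\Lambda(\lambda)=ub$. For each
$t\in T=\Hom(\Lambda,B)$ we get
$$
(h^kt)(\lambda)=t(\delta'^{-1}\lambda)+\tau'(\epsilon_\Lambda(\lambda))
=t(\lambda)+u\tau'(b)\neq t(\lambda).
$$
So $h^k$ has no fixed point, a contradiction.

The group $K$ is generated by $\Delta\rtimes P_0$, which acts linearly, and by the
kernel of $\widetilde G\ra G$, which acts by translations. An element of $S_m^I$
with an $m$-cycle in one position and the identity in all others has no eigenvalue
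$1$ on $\Lambda$. Hence (ii) follows from Lemma \ref{simply connected}.

Assertion (iii) follows from Lemma \ref{tensor}. Indeed, translations act trivially
on cohomology, and the finite group $P$ fixes the tensor $q$, because it preserves
the line $\QQ q$ and positivity. For (iv), note that $r=\rank(\Lambda)=w^{|I|}$,
where $w=(m-1)\rank(L)\equiv-1$ modulo $m$ and $|I|$ is even.

It remains to check (v). Let $a$ be the linear part of $(\tau,\delta,x)\in K$,
acting on the tangent space of $T$. If $a$ is the identity, the element acts
trivially or freely. Otherwise we have to see that at least four eigenvalues of $a$
differ from $1$. The tangent space is the tensor product of that of $B$ and of
$|I|\geq2$ spaces of dimension $w\geq5$. If $x\neq1$, then $a$ permutes these spaces
nontrivially, so $|\tr(a)|\leq\dim(T)/w$. The number of eigenvalues different from
$1$ is then at least $(\dim(T)-|\tr(a)|)/2\geq10$. If $x=1$, then $a$ is a scalar,
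or $a=a_1\otimes a_2$ with $a_1$ a nonscalar map on one of the $w$-dimensional
factors. In the latter case each of the at least $w$ eigenvalues of $a_2$
contributes an eigenvalue of $a$ different from $1$.
\end{proof}

\section{Abelian surfaces with complex multiplication}

It remains to supply the input for Theorem \ref{free}. Here fixed points are
allowed. We write $\mu_d$ for the group of $d$-th roots of unity and
$\zeta_d=e^{2\pi i/d}$.

\begin{proposition}
\label{input}
Let $d\in\{2,3,4,5,6,8,10,12\}$. There is a finite group $P$ acting linearly on an
abelian variety $B$ and a surjection $\chi:P\ra\mu_d$, say with kernel $P_0$, such
that $H^{2,0}(B)^{P_0}$ is spanned by a symplectic form on which $P$ acts via
$\chi$. For $d\neq8,10$ one may take $\dim(B)=2(d-1)$.
\end{proposition}

\begin{proof}
First suppose $d\neq8,10$. Then there is an abelian surface $A$ with a linear
automorphism $g$ of finite order that acts on $H^{2,0}(A)$ with order $d$. For
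$d=2,3,4,6$ take a product of elliptic curves and $g=(1,\zeta_d)$, and for $d=12$
take such a product and $g=(\zeta_4,\zeta_3)$. For $d=5$ take the Jacobian of
$y^2=x^5+1$, where $x\mapsto\zeta_5x$ acts on $1$-forms with eigenvalues $\zeta_5$
and $\zeta_5^2$. Let $M$ be the root lattice $A_{d-1}$, with its absolutely
irreducible $S_d$-action. By Lemma \ref{tensor}, we may take $B=\Hom(M,A)$ and
$P=S_d\times\langle g\rangle$.

For $d=8,10$ no such $g$ exists, as we saw in the proof of Proposition
\ref{parity}. We use isogenies instead. For $d=8$, let $A$ be the product of the
elliptic curves $\CC/\ZZ[\sqrt{-2}]$ and $\CC/\ZZ[i]$, with the endomorphism
$u=(\sqrt{-2},1+i)$. For $d=10$, let $A$ and $g$ be as for $d=5$, and put
$u=g(g-g^2-g^3+g^4)$. We also choose a cyclotomic field $F$, an element $v\in F$ and
an integer $c$ as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
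d&\text{eigenvalues of $u$ on $H^{1,0}(A)$}&F&v&c&\det(u\,|\,H^{1,0})/c\\
\hline
8&\sqrt2\,\zeta_4,\ \sqrt2\,\zeta_8&\QQ(i)&1+i&2&\zeta_8^3\\
\hline
10&\sqrt5\,\zeta_5,\ -\sqrt5\,\zeta_5^2&\QQ(\zeta_5)&\sqrt5&5&-\zeta_5^3
\end{array}
$$
Let $\mu(F)$ be the group of roots of unity in $F$. The group
$W=\mu(F)\rtimes\Gal(F/\QQ)$ acts on the ring of integers $\O_F$. The action is
absolutely irreducible, because $\mu(F)$ acts with pairwise different characters,
which the Galois group permutes transitively. By Lemma \ref{tensor}, the
$W$-invariant $2$-forms on $B'=A\otimes_\ZZ\O_F$ are the multiples of a symplectic
form $\sigma$, namely the tensor product of a $2$-form on $A$ with the form
$\tr_{F/\QQ}(y\bar z)$ on $\O_F$.

In both cases the Galois conjugates of $v$ lie in $\mu(F)v$, and $v\bar v=c$. So
multiplication by $v$ normalizes $W$ and scales the trace form by $c$. Consider
$x=u\otimes v^{-1}\in\End(B')_\QQ$. It is semisimple and its eigenvalues are roots
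of unity, so it has finite order. It normalizes $W$, and multiplies $\sigma$ by the
number in the last column, which is a primitive $d$-th root of unity. Thus
$P=\langle W,x\rangle$ is a finite group acting on $\sigma$ via a character of order
$d$ whose kernel contains $W$. The lattice $\sum_{y\in P}yH_1(B',\ZZ)$ defines an
abelian variety $B$ isogenous to $B'$ on which $P$ acts by automorphisms.
\end{proof}

\begin{theorem}
\label{existence}
Let $G$ be a finite group and $\rho:G\ra\CC^\times$ a character of order $d\geq2$.
The following are equivalent:
\begin{enumerate}
\item There is a flat Enriques orbifold with fundamental group $G$ and character
$\rho$.
\item There is one with terminal singularities.
\item We have $d\in\{2,3,4,5,6,8,10,12\}$.
\end{enumerate}
If these conditions hold and $d\neq8,10$, one may moreover arrange that
$\dim(Y)=2n$ with $d\mid n+1$, and then $\omega_Y$ has order $d$.
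\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{bound}. Assume
(iii), and take $B$ and $\chi:P\ra\mu_d$ from Proposition \ref{input}. The fiber
product $P'=P\times_{\mu_d}G$ acts on $B$ through $P$, and surjects onto $G$ with
kernel $P_0$. Apply Theorem \ref{free} to $P_0\subset P'$. The resulting variety $X$
is simply connected and primitive symplectic, with terminal quotient singularities.
The group $G$ acts freely on $X$, and via $\rho$ on its symplectic form. Hence
$Y=X/G=T/Q$ is a flat Enriques orbifold as required in (ii).

For $d\neq8,10$ we have $n=r(d-1)$ with $r\equiv1$ modulo $|P'|$. Since $d$ divides
$|P'|$, this gives $n\equiv-1$ modulo $d$. By (\ref{order}), the order of $\omega_Y$
is $d$.
\end{proof}

This is the third theorem of the introduction. The first is the special case
$G=\mu_d$, and the second follows from this case together with Proposition
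\ref{parity}. Passing to a resolution of singularities gives a statement about
smooth varieties:

\begin{corollary}
For each $d\in\{2,3,4,5,6,12\}$ there is a smooth projective variety $Z$ with
$\pi_1(Z)=\ZZ/d\ZZ$ and $h^{1,0}(Z)=h^{2,0}(Z)=0$, whose $k$-th plurigenus is $1$ for
$d\mid k$ and $0$ otherwise, and whose universal covering has a unique holomorphic
$2$-form up to scalars. This form is generically nondegenerate.
\end{corollary}

\begin{proof}
Take $Y$ as in the last assertion of Theorem \ref{existence} with $G=\mu_d$, and let
$Z\ra Y$ be a resolution. Resolving quotient singularities changes neither the
fundamental group (\cite{Kollar}, Theorem 7.8) nor the spaces of holomorphic forms
on the smooth locus. The plurigenera of $Z$ are those of $Y$, because $Y$ is
terminal.
\end{proof}

\begin{remark}
The construction in Theorem \ref{free} does not use the complex structure of $B$.
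One may apply it to the real four-dimensional torus given by the root lattice
$A_4$, with $P$ the alternating group on five letters and $P_0=1$. This group acts
on the parallel self-dual $2$-forms as the rotation group of the icosahedron. One
obtains a simply connected flat hyperk\"ahler orbifold with a free isometric action
of the icosahedral group that is faithful on the twistor sphere.
\end{remark}

\end{document}
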